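\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{propos}[subsection]{Proposition}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Lbf}{\mathbf L}
\newcommand{\one}{\mathbf 1}
\newcommand{\ncal}{\mathcal N}
\newcommand{\vcal}{\mathcal V}
\newcommand{\ccal}{\mathcal C}
\newcommand{\scal}{\mathcal S}
\newcommand{\bcal}{\mathcal B}
\newcommand{\hfrak}{\mathfrak h}
\newcommand{\lfrak}{\mathfrak l}
\newcommand{\pfrak}{\mathfrak p}
\newcommand{\dfrak}{\mathfrak d}
\newcommand{\nfrak}{\mathfrak n}
\newcommand{\vare}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
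\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Oppenheim conjecture for dense sets]{The Oppenheim conjecture for sets of positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an irrational indefinite quadratic form $Q$ in at least three variables takes a dense set of values on the differences of any subset of $\Z^n$ of positive density. More precisely, the lower bound of Dani and Margulis, and the asymptotic formula of Eskin, Margulis and Mozes, hold for the differences of two arbitrary subsets of a box. The proof rests on an avoidance principle for affine lattices which is uniform in the shift.

We also show that a set of positive density contains, to any accuracy, a $Q$-isometric copy of every finite configuration lying in a hyperplane, and we determine the forms for which this remains true in a given Meyer set.
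\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A recurring question in Ramsey theory is which arithmetic properties of the integer lattice are inherited by all of its subsets of positive density. In this paper we answer this question for Margulis' theorem on the values of indefinite quadratic forms, and for its quantitative refinements.

Throughout, $Q$ is a nondegenerate indefinite real quadratic form in $n\geq3$ variables, and $H=\SO(Q)^\circ$. The form is \emph{irrational} if it is not proportional to a form with rational coefficients. The Oppenheim conjecture, proved by Margulis~\cite{Mar}, asserts that $Q(\Z^n)$ is then dense in $\R$. Dani and Margulis~\cite{DM} showed that the number of $v\in\Z^n$ in a large ball with $Q(v)$ in a given interval is asymptotically at least the corresponding volume. Eskin, Margulis and Mozes~\cite{EMM} proved the matching upper bound, except in signatures $(2,1)$, $(1,2)$ and $(2,2)$, where it can fail.

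The upper Banach density of a discrete set $E\subset\R^n$ is
\[
d^*(E)=\limsup_{N\to\infty}\ \sup_{x\in\R^n} N^{-n}\,\#\bigl(E\cap(x+[0,N)^n)\bigr).
\]
The study of distances in dense sets goes back to Furstenberg, Katznelson and Weiss~\cite{FKW}. For $E\subset\Z^n$ with $d^*(E)>0$ and $n\geq5$, Magyar~\cite{Mag} showed that the squared Euclidean distances in $E$ include all large multiples of some integer. Building on work of Bj\"orklund and Fish~\cite{BF1}, Bj\"orklund and Bulinski~\cite{BB} proved that for an \emph{integral} indefinite form, $Q(E-E)$ contains $Q(k\Z^n)$ for some $k\geq1$. For later developments see Bulinski and Fish~\cite{BuF}, Goswami and Liu~\cite{GL}, and Skinner~\cite{Sk}. In the indefinite case these arguments move a vector by rational symmetries of the form. An irrational form typically has none besides $\pm1$, and to our knowledge the irrational case has remained open. We settle it here.

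\begin{thm}\label{thm:dense}
Let $Q$ be irrational, and let $E\subset\Z^n$ satisfy $d^*(E)>0$. Then $Q(E-E)$ is dense in $\R$.
\end{thm}

It follows at once from Margulis' theorem that $Q(E-E)$ accumulates at $0$, since by the pigeonhole principle $E-E$ contains a bounded nonzero multiple of every vector. This gives no information about any other real number.

\subsection{Quantitative versions}\label{sec:intro-count}
Fix a bounded nonempty open interval $I$. Write $[N]=\{1,\dots,N\}$, and for $A\subset[N]^n$ put $A^\square=A+[0,1)^n$. For $A,B\subset[N]^n$ define
\begin{align*}
\ncal(A,B)&=\#\{(x,y)\in A\times B: Q(x-y)\in I\},\\
\vcal(A,B)&=\vol\{(x,y)\in A^\square\times B^\square: Q(x-y)\in I\}.
\end{align*}
For the whole box, $\vcal$ has order $N^{2n-2}$. Our main result is the following.

\begin{thm}\label{thm:count}
Let $Q$ be irrational, of signature $(n_+,n_-)$. There is a constant $c>0$, depending only on $Q$, so that for all $\eta,\delta>0$, all $N\geq N_0(Q,I,\eta,\delta)$ and all $A,B\subset[N]^n$ the following hold.
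\begin{enumerate}
\item $\ncal(A,B)\geq\vcal(A,B)-\eta N^{2n-2}$.
\item If $\max(n_+,n_-)\geq3$, then $|\ncal(A,B)-\vcal(A,B)|\leq\eta N^{2n-2}$.
\item If $\#A\geq\delta N^n$, then $\ncal(A,A)\geq c\,\delta^{n-1}|I|\,N^{2n-2}$.
\end{enumerate}
\end{thm}

Part (3) implies Theorem~\ref{thm:dense}. No structure is assumed of $A$ and $B$, and no Diophantine condition is imposed on $Q$. The restriction on the signature in (2) is needed even for the whole box, by~\cite[Thm.~2.2]{EMM}. Unlike the results of~\cite{BGHM,LMWY} for the full lattice, our argument is not effective, and it gives no bound on $N_0$. For $n\geq5$ the theta series estimates of~\cite{BGHM} may offer another route to Theorem~\ref{thm:count}; they do not cover three or four variables.

\subsection{Configurations}\label{sec:intro-config}
Borel and Prasad~\cite{BP} strengthened the Oppenheim conjecture by prescribing the whole Gram matrix of $n-1$ integer vectors. This too is inherited by dense sets, and one may even prescribe any number of points in a hyperplane.

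\begin{thm}\label{thm:config}
Let $Q$ be irrational, and let $E\subset\Z^n$ satisfy $d^*(E)>0$. Let $p_1,\dots,p_k$ lie in a linear hyperplane of $\R^n$, and let $\vare>0$. Then there are $h\in H$ and $v_1,\dots,v_k\in\Z^n$ so that $\|hv_i-p_i\|<\vare$ for all $i$, and
\[
d^*\bigl((E-v_1)\cap\dots\cap(E-v_k)\bigr)>d^*(E)^k-\vare .
\]
\end{thm}

Say that $E$ contains an \emph{$\vare$-copy} of $(p_1,\dots,p_k)$ if there are $x_1,\dots,x_k\in E$ and $h\in H$ with $\|h(x_i-x_1)-(p_i-p_1)\|<\vare$ for all $i$. By Theorem~\ref{thm:config}, a set of positive density contains $\vare$-copies, for every $\vare>0$, of each finite configuration in an affine hyperplane. No dilation is involved.

No other configuration has this property. Indeed, $H$ preserves volume, and a nondegenerate simplex with vertices in $q\Z^n$ has volume at least $q^n/n!$. Random sets show that the bound $d^*(E)^k$ is also optimal.

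\subsection{Meyer sets}\label{sec:intro-meyer}
A \emph{Meyer set} is a relatively dense set $M\subset\R^n$ for which $M-M$ is uniformly discrete. These sets are a standard model for quasicrystals. In this setting irrationality is not the right hypothesis. For instance, on the set of $x\in\Z[\sqrt2]^3$ with small Galois conjugate, the form $x_1^2+x_2^2-\sqrt2\,x_3^2$ is close to its trace, which is an integer.

\begin{defn}\label{def:arith}
The form $Q$ is \textbf{arithmetic on $M$} if there is some $c\neq0$ with the following property. For every $\vare>0$ the set $M$ can be divided into finitely many parts so that $\dist(cQ(x-y),\Z)<\vare$ whenever $x$ and $y$ lie in the same part.
\end{defn}

This visible obstruction turns out to be the only one.

\begin{thm}\label{thm:meyer}
For a Meyer set $M\subset\R^n$ the following are equivalent.
\begin{enumerate}
\item $Q$ is not arithmetic on $M$.
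\item $Q(E-E)$ is dense in $\R$ for every $E\subset M$ with $d^*(E)>0$.
\item Every $E\subset M$ with $d^*(E)>0$ contains $\vare$-copies, for all $\vare>0$, of every finite configuration lying in an affine hyperplane.
\end{enumerate}
Moreover, up to scaling, only countably many forms are arithmetic on $M$.
\end{thm}

The closest earlier result is due to Sargent~\cite{Sar}. He showed that $Q$ takes a dense set of values on a \emph{whole} cut-and-project set, whose window has nonempty interior, under an irrationality condition essentially the same as the one in \S\ref{sec:scheme}. He also gave an example of the kind above. We do not know whether the last assertion of Theorem~\ref{thm:meyer} holds for every Delone set.

\subsection{The method}\label{sec:intro-method}
By Parseval's identity, Theorem~\ref{thm:count} reduces to an estimate for the sum of $e^{2\pi i\alpha v}$ over solutions of $Q(v)\in I$, which has to be uniform in the frequency $\alpha$. After a truncation as in~\cite{DM}, this sum is an average along an expanding unipotent orbit in the space of affine lattices. The same space was used by Margulis and Mohammadi~\cite{MM} to study a fixed inhomogeneous form. Here the base point depends on $\alpha$, so it varies with $N$ and may approach the singular set at any rate.

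To deal with this we use the linearization technique of Dani and Margulis~\cite{DM}, in the form of an avoidance principle which is uniform in the base point. An orbit which is fairly close to the singular set for a definite proportion of the time must start extremely close to it. Lindenstrauss, Margulis, Mohammadi and Shah~\cite{LMMS} proved such a principle for general arithmetic quotients, with closeness measured by an unspecified power of the length of the orbit. We need the exact scale $1/N$, and we give a direct proof in \S\ref{sec:avoid}. The frequencies that remain are within $O(1/N)$ of a rational point, and these are handled on congruence covers.

For Theorems~\ref{thm:config} and~\ref{thm:meyer} we use the spectral theorem, as in~\cite{BF1,BB}. The new point is to follow the orbit into a part of the cusp where the lattice is very fine along the given hyperplane. There each point of the configuration can be moved separately along a short lattice vector. Averaging along one lattice direction was used for integral patterns by Bj\"orklund and Fish~\cite{BF2}.

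\section{Notation}\label{sec:notation}

\subsection{}\label{sec:conventions}
We write $e(x)=e^{2\pi ix}$, and $\|\;\|$ denotes the max norm. Points are column vectors, while frequencies $\alpha,\beta,\xi,\zeta$ are row vectors. For a function $F$ on $\R^n$ put $\hat F(\alpha)=\int F(x)e(\alpha x)\,dx$; for a function on $\Z^n$ the integral is replaced by a sum. The invariant probability measure on a homogeneous space $Z$ is denoted by $m_Z$.

If $L\subset\SL_d(\R)$, then $L\ltimes\R^d$ is the subgroup of $\SL_{d+1}(\R)$ consisting of the matrices
\[
(h,\beta)=\begin{pmatrix}h&0\\ \beta&1\end{pmatrix},\qquad h\in L,\ \beta\in\R^d .
\]
Thus $(h,\beta)(h',\beta')=(hh',\beta h'+\beta')$. Put $G=\SL_n(\R)$, $\Gamma=\SL_n(\Z)$, and
\[
X=G/\Gamma,\qquad \tilde\Gamma=\Gamma\ltimes\Z^n,\qquad Y=(G\ltimes\R^n)/\tilde\Gamma .
\]
The projection $Y\to X$ is proper, and its fibers are tori.

\subsection{}\label{sec:coordinates}
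Write $z=(z_1,z',z_n)$ with $z'\in\R^{n-2}$. Our results are not affected if $Q$ is multiplied by a positive constant. We may therefore assume that $Q=Q_0\circ g$, where $g\in G$ and
\[
Q_0(z)=2z_1z_n+\langle z',z'\rangle_1
\]
for a diagonal bilinear form $\langle\;,\;\rangle_1$ with coefficients $\pm1$. For $t\in\R$ and $s\in\R^{n-2}$ define elements of $\SO(Q_0)^\circ$ by
\begin{align*}
a_tz&=(e^tz_1,\ z',\ e^{-t}z_n),\\
u(s)z&=\bigl(z_1-\langle s,z'\rangle_1-\tfrac12\langle s,s\rangle_1z_n,\ z'+z_ns,\ z_n\bigr).
\end{align*}
Then $u(s+s')=u(s)u(s')$ and $a_tu(s)a_{-t}=u(e^ts)$. The group $U=\{u(s)\}$ is the expanding horospherical subgroup of $a_1$, and it lies in no proper closed normal subgroup of $\SO(Q_0)^\circ$. Put
\[
h_{t,s}=a_tu(s)g\in G,\qquad b_{t,s}=g^{-1}h_{t,s}\in H .
\]

The row vectors fixed by $U$ form the line $\R\xi_0$, where $\xi_0=(0,\dots,0,1)$. For any row vector $\xi$, the coordinates of $\xi u(-s)a_{-t}$ are polynomials in $s$ of degree at most $2$. The last of them equals $e^tP_\xi(s)$, where
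\begin{equation}\label{eq:P}
P_\xi(s)=-\tfrac12\xi_1\langle s,s\rangle_1-\xi's+\xi_n .
\end{equation}
The others are $O(\|\xi\|)$ when $t\geq0$ and $s$ stays bounded. Note that the linear map $\xi\mapsto P_\xi$ is injective.

\medskip

We will use the following equidistribution theorem.

\begin{thm}[Ratner, Shah]\label{thm:RS}
Let $\iota:H\to\SL_d(\R)$ be an injective algebraic homomorphism. Let $\Lbf$ be the smallest algebraic $\Q$-subgroup of $\SL_d$ containing $\iota(H)$, put $L=\Lbf(\R)^\circ$, and let $\Delta$ be a subgroup of finite index in $L\cap\SL_d(\Z)$. Then $\Delta$ is a lattice in $L$, and for all $\lambda\in C_c(\R^{n-2})$ and $\Phi\in C_c(L/\Delta)$ we have
\[
\lim_{t\to\infty}\int\Phi\bigl(\iota(b_{t,s})\Delta\bigr)\lambda(s)\,ds=\int\lambda(s)\,ds\int\Phi\,dm_{L/\Delta}.
\]
\end{thm}

Indeed, $H$ is generated by unipotent one-parameter subgroups. So $\Delta$ is a lattice and $\iota(H)\Delta$ is dense in $L$, by Ratner's orbit closure theorem~\cite{R2} and~\cite[Prop.~3.2]{Sh1}. The limit formula is then~\cite[Thm.~1.4]{Sh2}.

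We also need a variant of Siegel's formula. Let $\Gamma_q\subset\Gamma$ be the principal congruence subgroup of level $q$.

\begin{lemma}\label{lem:siegel}
Let $\alpha_0\in q^{-1}\Z^n$ and $F\in C_c(\R^n)$. Then
\[
J(F):=\int_{G/\Gamma_q}\ \sum_{0\neq v\in\Z^n}F(hv)e(\alpha_0v)\,dm_{G/\Gamma_q}(h)
\]
equals $\int F$ if $\alpha_0\in\Z^n$, and equals $0$ otherwise.
\end{lemma}

\begin{proof}
The first case is Siegel's mean value theorem~\cite{Si}. It implies that $|J(F)|\leq\int|F|$ in general. As $J$ is $G$-invariant, we get $J(F)=c\int F$ for some constant $c$.

Let $\alpha_0\notin\Z^n$. Take $F\geq0$ with $\int F=1$, and put $F_T(x)=T^{-n}F(x/T)$. Splitting $\Z^n$ into classes modulo $q$ and using Riemann sums, we see that for every $h$ the integrand of $J(F_T)$ tends to $0$ as $T\to\infty$. It is dominated by $\sum_{v\neq0}F_T(hv)$. This majorant has integral $1$ and tends to $1$ pointwise, hence also in $L^1$. Therefore $c=\lim J(F_T)=0$.
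\end{proof}

\subsection{}\label{sec:cone}
Choose volume preserving linear coordinates in which $Q=|x_+|^2-|x_-|^2$, where $|\;|$ is the Euclidean norm. Write $x=(r\theta_+,\rho\theta_-)$ with $\theta_\pm$ unit vectors, and put $\theta=(\theta_+,\theta_-)$ and $c=Q(x)=r^2-\rho^2$. Then
\begin{equation}\label{eq:polar}
dx=\tfrac12\,r^{n_+-2}\rho^{\,n_--1}\,d\rho\,d\theta\,dc .
\end{equation}
This defines a Radon measure $\varsigma_c$ on each level set of $Q$. The measure $\varsigma_0=\frac12\rho^{n-3}d\rho\,d\theta$ gives no mass to any hyperplane. Since $n\geq3$, dominated convergence shows that $\varsigma_c\to\varsigma_0$ vaguely as $c\to0$; for $c<0$ one exchanges the roles of $r$ and $\rho$. Rescaling, we obtain
\begin{equation}\label{eq:cone}
\limsup_{N\to\infty}N^{2-n}\int_{NK}\psi(Q(x))\,dx\leq\varsigma_0(K)\int\psi
\end{equation}
for every compact $K\subset\R^n$ and every bounded measurable $\psi\geq0$ of bounded support.

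\section{The rational hull and the irrationality condition}\label{sec:hull}

\subsection{}\label{sec:scheme}
In order to treat lattices and Meyer sets together, we work in the following setting. A \emph{scheme} is a decomposition $\R^d=V\oplus W$, together with an identification of $V$ with $\R^n$, so that
\[
W\cap\Z^d=\{0\}\qquad\text{and}\qquad\pi_W(\Z^d)\text{ is dense in }W .
\]
Here $\pi_V$ and $\pi_W$ are the two projections. The group $H$ acts on $V$, and we let it act trivially on $W$. Let $\Lbf$ be the smallest $\Q$-subgroup of $\SL_d$ containing $H$; it is connected. Put $L=\Lbf(\R)^\circ$.

We call $Q$ \emph{rational for the scheme} if there are $c\neq0$ and a quadratic form $R$ on $W$ so that
\begin{equation}\label{eq:rational}
cQ(\pi_Vv)+R(\pi_Wv)\in\Z\qquad\text{for all }v\in\Z^d .
\end{equation}
For the \emph{trivial scheme}, in which $d=n$ and $W=0$, this says that $Q$ is not irrational.

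\begin{lemma}\label{lem:irreducible}
The only $H$-invariant rational subspaces of $\R^d$ are $0$ and $\R^d$. The group $\Lbf$ is semisimple.
\end{lemma}

\begin{proof}
Since $H$ is irreducible on $V$ and trivial on $W$, an invariant subspace either lies in $W$ or contains $V$. A rational subspace of $W$ is zero. A proper rational subspace containing $V$ would give a nonzero linear functional on $W$ with integer values on $\pi_W(\Z^d)$, contradicting density.

The vectors fixed by the unipotent radical of $\Lbf$ form a nonzero invariant rational subspace, so this radical is trivial. The derived group of $\Lbf$ is a $\Q$-group containing $[H,H]=H$, so it equals $\Lbf$.
\end{proof}

The possible groups $L$ are classified in~\cite[Thm.~2.1]{Sar}. We need much less, and include a short proof.

\begin{lemma}\label{lem:hull}
If $Q$ is not rational for the scheme, then $L$ contains $\SL(V)$, acting trivially on $W$.
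\end{lemma}

\begin{proof}
Let $\langle\;,\;\rangle$ be the bilinear form of $Q$, and let $\hfrak\subset\lfrak$ be the Lie algebras of $H$ and $L$. As an $H$-module,
\[
\End(\R^d)=\hfrak\oplus\pfrak\oplus\dfrak\oplus\nfrak,
\]
where $\pfrak$ consists of the traceless self-adjoint endomorphisms of $V$, and
\[
\dfrak=\R\,\mathrm{id}_V\oplus\End(W),\qquad \nfrak=\Hom(W,V)\oplus\Hom(V,W).
\]
The module $\pfrak$ is irreducible of dimension greater than $n$, the module $\dfrak$ is trivial, and $\nfrak$ is a sum of copies of $V$. So these three have no constituent in common. As $\hfrak\subset\lfrak$, it follows that
\[
\lfrak=\hfrak\oplus(\lfrak\cap\pfrak)\oplus(\lfrak\cap\dfrak)\oplus(\lfrak\cap\nfrak).
\]
If $\lfrak\cap\pfrak\neq0$, then $\lfrak$ contains $\hfrak\oplus\pfrak=\mathfrak{sl}(V)$, and we are done. We assume that $\lfrak\cap\pfrak=0$, and show that $Q$ is rational for the scheme.

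For $v\in V$, $\phi\in W^*$ and $w\in W$ define $Z(v,\phi,w)\in\nfrak$ by
\[
Z(v,\phi,w)(x,y)=\bigl(\phi(y)v,\ -\langle v,x\rangle w\bigr).
\]
This identifies $\nfrak$ with $V\otimes(W^*\oplus W)$. Since $V$ is absolutely irreducible, $\lfrak\cap\nfrak=V\otimes S$ for some subspace $S\subset W^*\oplus W$. Let $(\phi,w),(\phi',w')\in S$. The $V$-block of $[Z(v,\phi,w),Z(v,\phi',w')]$ is
\[
x\mapsto\bigl(\phi'(w)-\phi(w')\bigr)\langle v,x\rangle v .
\]
This map is self-adjoint and lies in $\hfrak\oplus\R\,\mathrm{id}_V$, so it is a scalar. Having rank at most one, it vanishes. Hence $\phi(w')=\phi'(w)$.

Let $W_1$ be the projection of $S$ to $W$. By what we have just shown, $(w,w')\mapsto\phi(w')$ is a well defined symmetric bilinear form on $W_1$. Let $F$ be its orthogonal sum with $\langle\;,\;\rangle$, a form on $V_1=V\oplus W_1$. The elements of $\hfrak$ and of $\lfrak\cap\nfrak$ preserve $V_1$, and are skew with respect to $F$. For $D=(a\,\mathrm{id}_V,D_W)\in\lfrak\cap\dfrak$ we have
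\[
[D,Z(v,\phi,w)]=Z(v,\ a\phi-\phi\circ D_W,\ D_Ww-aw).
\]
Hence $D$ preserves $V_1$, and $F(Dx,x')+F(x,Dx')=2aF(x,x')$ on $V_1$. Thus $\lfrak$ preserves the line $\R F$. Being semisimple, it annihilates $F$.

Extend $F$ by zero on an invariant complement of $V_1$. We obtain an $\Lbf$-invariant quadratic form on $\R^d$ which does not vanish on $V$. The $\Lbf$-invariant forms make up a rational subspace, so there is such a form with integer coefficients. Being $H$-invariant, it has the shape $cQ\circ\pi_V+R\circ\pi_W$, and $c\neq0$. This is~\eqref{eq:rational}.
\end{proof}

In particular, Theorem~\ref{thm:RS} and Lemma~\ref{lem:hull} for the trivial scheme show that if $Q$ is irrational, then
\begin{equation}\label{eq:base}
\lim_{t\to\infty}\int\Phi(h_{t,s}\Gamma_q)\lambda(s)\,ds=\int\lambda\int\Phi\,dm_{G/\Gamma_q}
\end{equation}
for all $q\geq1$, $\lambda\in C_c(\R^{n-2})$ and $\Phi\in C_c(G/\Gamma_q)$.

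\section{An avoidance principle for affine lattices}\label{sec:avoid}

In this section and the next, $Q$ is irrational. To a point $(h,\beta)\tilde\Gamma$ of $Y$ we attach the affine lattice of row vectors $(\beta+\Z^n)h^{-1}$. It does not depend on the choice of representative. For $q\geq1$ put
\[
\scal_q=\bigl\{(h,\beta)\tilde\Gamma:\ (q\beta+\Z^n)h^{-1}\text{ meets }\R\xi_0\bigr\}.
\]
These are the singular sets that we need to avoid.

\begin{lemma}\label{lem:measures}
Let $\mu$ be a $U$-invariant probability measure on $Y$ which projects to $m_X$. If $\mu(\scal_q)=0$ for all $q$, then $\mu=m_Y$.
\end{lemma}

\begin{proof}
By Moore's ergodicity theorem $U$ acts ergodically on $X$. So almost every ergodic component $\nu$ of $\mu$ projects to $m_X$. It suffices to show that such a component either equals $m_Y$ or is carried by $\bigcup_q\scal_q$.

By Ratner's measure classification theorem~\cite{R1}, $\nu$ is the invariant probability measure on a closed orbit of a closed connected subgroup $S\supset U$ of $G\ltimes\R^n$. As $\nu$ projects to $m_X$, the group $S$ projects onto $G$. Hence $\mathrm{Lie}(S)\cap\R^n$ is $G$-invariant. If it is all of $\R^n$, then $\nu=m_Y$. Otherwise it is zero, and by the conjugacy of Levi subgroups
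\[
S=(1,\xi)G(1,\xi)^{-1}=\{(\gamma,\xi\gamma-\xi):\gamma\in G\}
\]
for some $\xi$. Since $U\subset S$, we have $\xi\in\R\xi_0$.

Let $(h,\beta)\tilde\Gamma$ be any point of the orbit, and put $\zeta=\xi h-\beta$. The group
\[
(h,\beta)^{-1}S(h,\beta)=\{(\gamma,\zeta\gamma-\zeta):\gamma\in G\}
\]
meets $\tilde\Gamma$ in a lattice. Therefore a subgroup of finite index in $\Gamma$ fixes $\zeta$ modulo $\Z^n$. This subgroup contains a power of every elementary matrix, so $q\zeta\in\Z^n$ for some $q\geq1$. Then $q\xi\in(q\beta+\Z^n)h^{-1}$, and the point lies in $\scal_q$.
\end{proof}

For $r,R>0$ consider the box
\[
\ccal=\ccal(r,R)=\{\xi:\ |\xi_i|<r\text{ for }i<n,\ |\xi_n|<R\},
\]
and let $\|\;\|_\ccal$ be the norm whose open unit ball is $\ccal$. Let $\Omega_\ccal$ be the set of $h\Gamma\in X$ for which $\Z^nh^{-1}$ contains a nonzero vector $\xi$ with $\|\xi\|_\ccal\leq2$. This set is closed, and Siegel's formula gives
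\begin{equation}\label{eq:omega}
m_X(\Omega_\ccal)\leq4^nr^{n-1}R .
\end{equation}

The following is the avoidance principle. Its proof uses the covering argument of~\cite{DM,KM}.

\begin{lemma}\label{lem:avoid}
For every ball $D\subset\R^{n-2}$ there is a constant $C$, depending only on $D$ and $g$, with the following property. Let $\ccal=\ccal(r,R)$, $0<\kappa<1$, $t\geq0$ and $\alpha\in\R^n$. Then at least one of the following holds.
\begin{enumerate}
\item $\dist(\alpha,\Z^n)\leq CRe^{-t}$.
\item The set
\[
D'=\bigl\{s\in D:\ h_{t,s}\Gamma\notin\Omega_\ccal\ \text{ and }\ (\alpha+\Z^n)h_{t,s}^{-1}\text{ meets }\kappa\ccal\bigr\}
\]
has measure at most $C\kappa^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi\in(\alpha+\Z^n)g^{-1}$ put $p_\xi(s)=\|\xi u(-s)a_{-t}\|_\ccal$. This is the maximum of the absolute values of $n$ polynomials of degree at most $2$. By~\eqref{eq:P},
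\[
\sup_Dp_\xi\geq R^{-1}e^t\sup_D|P_\xi|\geq C_1^{-1}R^{-1}e^t\dist(\alpha,\Z^n),
\]
where $C_1$ depends only on $D$ and $g$. Suppose that (1) fails, with $C\geq C_1$. Then $\sup_Dp_\xi>1$ for every $\xi$.

For each $s\in D'$ choose $\xi(s)$ with $p_{\xi(s)}(s)<\kappa$. Let $D_s$ be the largest closed ball centered at $s$ on which $p_{\xi(s)}\leq1$. It does not contain $D$, so it lies in the ball $3D$, concentric with $D$ and three times as large. By maximality, $\sup_{D_s}p_{\xi(s)}=1$.

Let $s'\in D'\cap D_s$. Then $\xi(s)$ and $\xi(s')$ give two points of $(\alpha+\Z^n)h_{t,s'}^{-1}$ in the closure of $\ccal$. Their difference belongs to $\Z^nh_{t,s'}^{-1}$, and $h_{t,s'}\Gamma\notin\Omega_\ccal$. Hence $\xi(s')=\xi(s)$. We conclude that
\[
D'\cap D_s\subset\{s'\in D_s:\ p_{\xi(s)}(s')<\kappa\}.
\]
The Remez inequality~\cite{BG} says that a nonzero polynomial of degree at most $2$ on a ball is smaller in absolute value than $\kappa$ times its supremum on at most a proportion $C_2\kappa^{1/2}$ of the ball, where $C_2$ depends only on the dimension. Applying it to a coordinate which realizes $\sup_{D_s}p_{\xi(s)}$, we get $|D'\cap D_s|\leq C_2\kappa^{1/2}|D_s|$.

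By the Besicovitch covering theorem, some of the balls $D_s$ cover $D'$ with multiplicity at most $C_3=C_3(n)$. Summing over them gives $|D'|\leq C_2C_3|3D|\,\kappa^{1/2}$.
\end{proof}

\begin{propos}\label{prop:minor}
Let $t_j\to\infty$ and $\alpha_j\in\R^n$, and assume that
\begin{equation}\label{eq:minor}
e^{t_j}\dist(q\alpha_j,\Z^n)\to\infty\qquad\text{for every }q\geq1 .
\end{equation}
Then for all $\lambda\in C_c(\R^{n-2})$ and $\Phi\in C_c(Y)$,
\[
\lim_{j\to\infty}\int\Phi\bigl((h_{t_j,s},\alpha_j)\tilde\Gamma\bigr)\lambda(s)\,ds=\int\lambda\int\Phi\,dm_Y .
\]
\end{propos}

\begin{proof}
We may assume that $\lambda$ is a probability density, supported in a ball $D$. Let $\mu_j$ be the image of $\lambda(s)\,ds$ under $s\mapsto(h_{t_j,s},\alpha_j)\tilde\Gamma$, and let $\bar\mu_j$ be its projection to $X$. By~\eqref{eq:base} we have $\bar\mu_j\to m_X$. So any subsequential limit $\mu$ of the $\mu_j$ is a probability measure projecting to $m_X$. It is $U$-invariant, because $u(s_0)h_{t,s}=h_{t,s+e^{-t}s_0}$. In view of Lemma~\ref{lem:measures}, it remains to show that $\mu(\scal_q)=0$.

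Fix $q$ and $R_0>0$. Let $\scal_{q,R_0}$ be the part of $\scal_q$ where $(q\beta+\Z^n)h^{-1}$ contains a point $c\xi_0$ with $|c|<R_0$. For $r>0$ and $0<\kappa<1$ put $\ccal=\ccal(r,R_0/\kappa)$. The set
\[
\mathcal O=\{(h,\beta)\tilde\Gamma:\ (q\beta+\Z^n)h^{-1}\text{ meets }\kappa\ccal\}
\]
is open and contains $\scal_{q,R_0}$. Apply Lemma~\ref{lem:avoid} with $\alpha=q\alpha_j$. By~\eqref{eq:minor} its first alternative fails for large $j$, so
\[
\mu_j(\mathcal O)\leq\bar\mu_j(\Omega_\ccal)+C\|\lambda\|_\infty\kappa^{1/2}.
\]
Since $\mathcal O$ is open and $\Omega_\ccal$ is closed, we may pass to the limit. Using~\eqref{eq:omega} we get
\[
\mu(\scal_{q,R_0})\leq4^nr^{n-1}R_0/\kappa+C\|\lambda\|_\infty\kappa^{1/2}.
\]
Let $r\to0$, then $\kappa\to0$, and finally $R_0\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:count}}\label{sec:proof-count}

\subsection{}\label{sec:weights}
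Put $t=\log N$. Let $f\in C_c(\R^n)$ and $\lambda\in C_c(\R^{n-2})$ be nonnegative, with $f(0)=0$, and let $\chi\in C_c(X)$ take values in $[0,1]$. For $x\in\R^n$ and $v\in\Z^n$ define
\begin{align*}
\omega_N(x)&=N^{n-2}\int f(h_{t,s}x)\lambda(s)\,ds,\\
w_N(v)&=N^{n-2}\int f(h_{t,s}v)\chi(h_{t,s}\Gamma)\lambda(s)\,ds .
\end{align*}
Then $0\leq w_N\leq\omega_N$ on $\Z^n$. The cost of the truncation by $\chi$ is measured by
\[
\vartheta=\int\lambda\cdot\int_X\bigl(1-\chi(h\Gamma)\bigr)\sum_{v\in\Z^n}f(hv)\,dm_X .
\]
By Siegel's formula the sum here is integrable. So for given $f$ and $\lambda$ we can make $\vartheta$ as small as we wish by the choice of $\chi$.

A change of variables gives
\begin{equation}\label{eq:omega-hat}
N^{2-n}\hat\omega_N(\alpha)=\int\hat f(\alpha h_{t,s}^{-1})\lambda(s)\,ds .
\end{equation}
In particular $N^{2-n}\hat\omega_N$ is uniformly bounded. The last coordinate of $\alpha h_{t,s}^{-1}$ is $NP_{\alpha g^{-1}}(s)$. By the Remez inequality, it tends to infinity in measure on the support of $\lambda$ if $N\|\alpha\|\to\infty$. The Riemann--Lebesgue lemma now shows that
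\begin{equation}\label{eq:decay}
N^{2-n}\hat\omega_N(\alpha)\to0\qquad\text{as }N\|\alpha\|\to\infty .
\end{equation}

Most of the work lies in the following uniform estimate.

\begin{propos}\label{prop:fourier}
We have
\[
\limsup_{N\to\infty}\ \sup_{\|\alpha\|\leq1/2}N^{2-n}\,\bigl|\hat w_N(\alpha)-\hat\omega_N(\alpha)\bigr|\leq\vartheta .
\]
\end{propos}

\begin{proof}
Choose $N_j=e^{t_j}\to\infty$ and $\alpha_j$ along which the $\limsup$ is attained. We may pass to subsequences freely. Note that
\[
N^{2-n}\hat w_N(\alpha)=\int\Phi\bigl((h_{t,s},\alpha)\tilde\Gamma\bigr)\lambda(s)\,ds,
\]
where
\[
\Phi\bigl((h,\beta)\tilde\Gamma\bigr)=\chi(h\Gamma)\sum_{v\in\Z^n}f(hv)e(\beta v).
\]
The function $\Phi$ belongs to $C_c(Y)$. Since $f(0)=0$, its integral over each fiber of $Y\to X$ vanishes.

Suppose first that~\eqref{eq:minor} holds. Then $N_j^{2-n}\hat w_{N_j}(\alpha_j)\to0$ by Proposition~\ref{prop:minor}. The case $q=1$ of~\eqref{eq:minor} gives $N_j\|\alpha_j\|\to\infty$, so $N_j^{2-n}\hat\omega_{N_j}(\alpha_j)\to0$ by~\eqref{eq:decay}.

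Otherwise, after passing to a subsequence, we may write $\alpha_j=\alpha_0+\beta_j$. Here $\alpha_0\in q^{-1}\Z^n$ for some $q$, $\|\alpha_0\|\leq1/2$, and $N_j\beta_j$ converges to some $\beta$. Note that $\alpha_0\in\Z^n$ only if $\alpha_0=0$. Put $P=P_{\beta g^{-1}}$. By \S\ref{sec:coordinates},
\begin{equation}\label{eq:phase}
\beta_jh_{t_j,s}^{-1}\to P(s)\xi_0
\end{equation}
uniformly on the support of $\lambda$. Define $f_s(z)=f(z)e(P(s)z_n)$ and
\[
\Phi_s(h\Gamma_q)=\chi(h\Gamma)\sum_{v\in\Z^n}f_s(hv)e(\alpha_0v).
\]
Then $\Phi_s\in C_c(G/\Gamma_q)$, and $s\mapsto\Phi_s$ is continuous in the supremum norm. The function $\chi(h\Gamma)\sum_vf(hv)$ is bounded, so~\eqref{eq:phase} gives
\[
N_j^{2-n}\hat w_{N_j}(\alpha_j)=\int\Phi_s(h_{t_j,s}\Gamma_q)\lambda(s)\,ds+o(1).
\]
Apply~\eqref{eq:base} after dividing $\lambda$ into pieces of small support. We see that the right hand side converges to $\int\bigl(\int\Phi_s\,dm_{G/\Gamma_q}\bigr)\lambda(s)\,ds$. Removing the factor $\chi$ from $\Phi_s$ changes this limit by at most $\vartheta$. By Lemma~\ref{lem:siegel}, the resulting expression equals
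\[
\begin{cases}\int\hat f(P(s)\xi_0)\lambda(s)\,ds&\text{if }\alpha_0=0,\\ 0&\text{if }\alpha_0\neq0.\end{cases}
\]
This is also the limit of $N_j^{2-n}\hat\omega_{N_j}(\alpha_j)$. In the first case this follows from~\eqref{eq:omega-hat} and~\eqref{eq:phase}, and in the second from~\eqref{eq:decay}.
\end{proof}

We now choose the weights.

\begin{lemma}\label{lem:weights}
For every $\eta>0$ there are $f$ and $\lambda$ as in \S\ref{sec:weights} so that for all large $N$ we have $\omega_N(x)\leq\one_I(Q(x))$ on $\R^n$, and
\[
\int_{\|x\|\leq N}\bigl(\one_I(Q(x))-\omega_N(x)\bigr)\,dx\leq\eta N^{n-2}.
\]
\end{lemma}

\begin{proof}
Let $f_1\in C_c(I)$, $f_3\in C_c(\R\setminus\{0\})$ and $\lambda\in C_c(\R^{n-2})$ take values in $[0,1]$, and let $f_2\in C_c(\R^{n-2})$ be a probability density. Put
\[
f(z)=f_1(Q_0(z))\,f_2(z')\,|z_n|^{n-2}f_3(z_n).
\]
This function is continuous, has compact support, and vanishes at $0$. Write $y=gx$. The vector $z=h_{t,s}x$ satisfies $Q_0(z)=Q(x)$, $z'=y'+y_ns$ and $z_n=y_n/N$. Hence $\omega_N(x)=0$ if $y_n=0$, and otherwise
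\[
\omega_N(x)=f_1(Q(x))\,f_3(y_n/N)\int f_2(z')\,\lambda\Bigl(\frac{z'-y'}{y_n}\Bigr)dz'\leq\one_I(Q(x)).
\]

Let $C$ be such that $\|gx\|\leq C\|x\|$ for all $x$, and let $0<\kappa<C$. Take $f_3=1$ on $\kappa\leq|z_n|\leq C$, and $\lambda=1$ on $\|s\|\leq2C/\kappa$. For large $N$ we then have $\omega_N(x)=f_1(Q(x))$ whenever $\|x\|\leq N$ and $|y_n|\geq\kappa N$. By~\eqref{eq:cone}, the integral in the lemma is at most $N^{n-2}$ times
\[
\varsigma_0\{\|x\|\leq1\}\int(\one_I-f_1)+|I|\,\varsigma_0\{\|x\|\leq1,\ |(gx)_n|\leq\kappa\}+o(1).
\]
The first term is small for a suitable $f_1$. The second tends to $0$ with $\kappa$, because $\varsigma_0$ gives no mass to hyperplanes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We begin with (1). Choose $f$ and $\lambda$ by Lemma~\ref{lem:weights}, and then $\chi$ so that $\vartheta\leq\eta$. Put
\[
\Psi(\alpha)=\sum_{x\in A}\sum_{y\in B}e(\alpha(y-x)).
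\]
This function is $\Z^n$-periodic. By the Cauchy--Schwarz inequality and Parseval's identity, $\int_{\|\alpha\|\leq1/2}|\Psi|\leq N^n$. Since $w_N\leq\one_I\circ Q$, we have
\begin{equation}\label{eq:discrete}
\ncal(A,B)\geq\sum_{x\in A,\,y\in B}w_N(x-y)=\int_{\|\alpha\|\leq1/2}\hat w_N(\alpha)\Psi(\alpha)\,d\alpha .
\end{equation}

Let $k(\alpha)=\prod_i\bigl(\frac{\sin\pi\alpha_i}{\pi\alpha_i}\bigr)^2$, so that $\sum_{\beta\in\Z^n}k(\alpha+\beta)=1$. By Lemma~\ref{lem:weights} and Plancherel's theorem,
\begin{equation}\label{eq:continuous}
\begin{aligned}
\vcal(A,B)-\eta N^{2n-2}&\leq\int_{A^\square\times B^\square}\omega_N(x-y)\,dx\,dy\\
&=\int_{\|\alpha\|\leq1/2}\ \sum_{\beta\in\Z^n}\hat\omega_N(\alpha+\beta)k(\alpha+\beta)\,\Psi(\alpha)\,d\alpha .
\end{aligned}
\end{equation}
The sum over $\beta$ differs from $\hat\omega_N(\alpha)$ by at most
\[
\sup_{\|\xi\|\geq1/2}|\hat\omega_N(\xi)|+|\hat\omega_N(\alpha)|\,(1-k(\alpha)).
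\]
This is $o(N^{n-2})$ uniformly in $\alpha$. Indeed, \eqref{eq:decay} applies to the first term, and to the second when $\|\alpha\|\geq N^{-1/2}$; for smaller $\alpha$ we have $1-k(\alpha)=o(1)$. Comparing~\eqref{eq:discrete} and~\eqref{eq:continuous} by means of Proposition~\ref{prop:fourier}, we obtain
\[
\ncal(A,B)\geq\vcal(A,B)-(2\eta+o(1))N^{2n-2}
\]
uniformly in $A$ and $B$. As $\eta$ is arbitrary, this proves (1).

\medskip

We turn to (2), and first consider the whole box. With $\Theta(x)=\prod_i\max(1-|x_i|,0)$ we have
\[
\ncal([N]^n,[N]^n)=N^n\sum_{v\in\Z^n}\one_I(Q(v))\Theta(v/N),
\]
and $\vcal([N]^n,[N]^n)$ is the corresponding integral. For $0<\tau<1$ the set $\{\Theta>\tau\}$ is a convex open neighborhood of $0$ inside $[-1,1]^n$. By~\cite[Thm.~2.1]{EMM}, if $\max(n_+,n_-)\geq3$, then the number of $v\in\Z^n$ with $Q(v)\in I$ in the $N$-th dilate of a bounded convex open neighborhood of $0$ is asymptotic to the corresponding volume, which has order $N^{n-2}$. We integrate over $\tau$, using the count for the cube as a majorant, and find
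\[
(\ncal-\vcal)([N]^n,[N]^n)=o(N^{2n-2}).
\]
The left hand side is the sum of the values of $\ncal-\vcal$ at the four pairs $(A,B)$, $(A^c,B)$, $(A,B^c)$ and $(A^c,B^c)$, where complements are taken in $[N]^n$. By (1), each of these values is at least $-o(N^{2n-2})$. Hence each is $o(N^{2n-2})$, uniformly in $A$ and $B$.

\medskip

In view of (1), it suffices to prove (3) with $\vcal$ in place of $\ncal$. Put $F(v)=\vol(A^\square\cap(A^\square+v))$, so that $\vcal(A,A)=\int\one_I(Q(v))F(v)\,dv$. The function $F$ is even, bounded by $\#A$, and supported in $\|v\|\leq N$. It is Lipschitz with constant $O(N^n)$, since $A^\square$ is a union of unit cubes.

We use the coordinates of \S\ref{sec:cone}. Fix $\theta$, and apply the Cauchy--Schwarz inequality to the lengths of the intersections of $A^\square$ with the lines parallel to $\theta$. This gives
\[
\int_0^\infty F(\rho\theta)\,d\rho\geq c_1(\#A)^2N^{1-n},
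\]
where $c_1>0$ depends only on $Q$. Put $\rho_0=c_1\delta N/2$. The range $\rho\leq\rho_0$ contributes at most $\rho_0\#A$, which is at most half of this lower bound. Therefore
\begin{equation}\label{eq:ray}
\int_{\rho_0}^\infty F(\rho\theta)\rho^{n-3}\,d\rho\geq\tfrac12c_1\delta^2N^{n+1}\rho_0^{n-3}.
\end{equation}
Now let $Q(v)\in I$ and $\rho\geq\rho_0$. Then $r=\rho+O(1/N)$, with a constant depending on $Q$, $I$ and $\delta$. So $F(v)=F(\rho\theta)+O(N^{n-1})$, and for large $N$ the density in~\eqref{eq:polar} is at least $\rho^{n-3}/4$. Integrating~\eqref{eq:ray} over $\theta$ and over $I$ yields
\[
\vcal(A,A)\geq c_2\,\delta^{n-1}|I|\,N^{2n-2}-O(N^{2n-3}),
\]
where $c_2>0$ depends only on $Q$. This proves (3).
\end{proof}

\section{Proof of Theorem~\ref{thm:config}}\label{sec:proof-config}

We return to a general scheme, with the notation of \S\ref{sec:scheme}. Put $\Gamma_L=L\cap\SL_d(\Z)$. Let $\Xi$ be the space of row vectors vanishing on $V$; these are exactly the row vectors fixed by $H$. We fix a norm on $W$, and give $\Xi$ the dual norm. Theorem~\ref{thm:config} is the case $W=0$ of the following.

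\begin{thm}\label{thm:general}
Assume that $Q$ is not rational for the scheme. Let $E\subset\Z^d$ satisfy $d^*(E)=\delta>0$, let $p_1,\dots,p_k$ lie in a linear hyperplane of $V$, and let $\vare>0$. Then there are $h\in H$ and $v_1,\dots,v_k\in\Z^d$ so that
\[
\|h\pi_Vv_i-p_i\|<\vare\quad\text{and}\quad\|\pi_Wv_i\|<\vare\qquad\text{for all }i,
\]
and $d^*\bigl(\bigcap_i(E-v_i)\bigr)>\delta^k-\vare$.
\end{thm}

The next proposition plays the role that random walks on the integral orthogonal group play in~\cite{BB}.

\begin{propos}\label{prop:averages}
Let $O\subset L$ be open and nonempty. For all large $t$ there are finitely supported probability measures $\nu_t$ on $\Gamma_L\cap HO$ so that
\[
\lim_{t\to\infty}\int e(\alpha\gamma v)\,d\nu_t(\gamma)=0
\]
for every nonzero $v\in\Z^d$ and every $\alpha\notin\Q^d+\Xi$.
\end{propos}

\begin{proof}
Fix a nonzero $\varphi\in C_c(O)$ with $\varphi\geq0$, and a probability density $\lambda\in C_c(\R^{n-2})$. Give $\gamma\in\Gamma_L$ the weight $\int\varphi(b_{t,s}\gamma)\lambda(s)\,ds$. Only finitely many weights are nonzero, and they are carried by $HO$. By Theorem~\ref{thm:RS}, applied to the function $\ell\Gamma_L\mapsto\sum_\gamma\varphi(\ell\gamma)$, their sum tends to a positive limit. Let $\nu_t$ be obtained by normalizing these weights.

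Let $\alpha\notin\Q^d+\Xi$, and consider
\[
\iota(h)=(1,\alpha)^{-1}(h,0)(1,\alpha)=(h,\alpha-\alpha h).
\]
Let $\Lbf_\alpha$ be the smallest $\Q$-subgroup of $\SL_{d+1}$ containing $\iota(H)$. We claim that $\Lbf_\alpha$ is the full semidirect product of $\Lbf$ with the group of row vectors.

It is contained in this product, and it projects onto $\Lbf$. The kernel of the projection is an $\Lbf$-invariant rational space of row vectors. By Lemma~\ref{lem:irreducible}, applied to its annihilator, this space is zero or everything. Suppose that it is zero. Then $\Lbf_\alpha$ is semisimple. It fixes the last basis vector of $\Q^{d+1}$, and hence preserves a rational complement $\{(x,-\alpha_0x):x\in\R^d\}$ of that vector, where $\alpha_0\in\Q^d$. Invariance of this complement under $\iota(h)$ means that $\alpha-\alpha h=\alpha_0-\alpha_0h$. So $\alpha-\alpha_0\in\Xi$, contrary to our assumption. The claim follows.

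Apply Theorem~\ref{thm:RS} to $\iota$, and translate on the left by $(1,\alpha)$. We find that the points $(b_{t,s},\alpha)$ become equidistributed in $(L\ltimes\R^d)/(\Gamma_L\ltimes\Z^d)$. The formula
\[
\Phi(\ell,\beta)=\sum_{\gamma\in\Gamma_L}\varphi(\ell\gamma)\,e(\beta\gamma v)
\]
defines a continuous function of compact support on this space. Since $v\neq0$, its integral over each fiber vanishes. Hence $\int\Phi(b_{t,s},\alpha)\lambda(s)\,ds\to0$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By the Furstenberg correspondence principle~\cite{Fu}, there are a measure preserving action $T$ of $\Z^d$ on a probability space $(\mathcal X,\mu)$, and a set $A$ with $\mu(A)=\delta$, so that
\[
d^*\Bigl(\bigcap_i(E-v_i)\Bigr)\geq\mu\Bigl(\bigcap_iT^{-v_i}A\Bigr)
\]
for all $v_1,\dots,v_k\in\Z^d$. Let $\sigma$ be the spectral measure of $\one_A$ on $\R^d/\Z^d$. Its total mass is $\delta\leq1$.

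Choose $\eta>0$ with $k\sqrt{10\eta}<\vare$. The image $\bcal$ of $\Q^d+\Xi$ in $\R^d/\Z^d$ is the increasing union of the compact sets
\[
\bcal_j=\bigl((j!)^{-1}\Z^d+\{\xi\in\Xi:\|\xi\|\leq j\}\bigr)/\Z^d .
\]
Fix $j$ with $\sigma(\bcal\setminus\bcal_j)<\eta$, and put $q=j!$. Fix also $0<\rho<\vare$ with $(4\pi j\rho)^2<\eta$, and an integer $J>1/\eta$.

\medskip

We first construct the open set $O$. Choose a basis $y_1,\dots,y_{n-1}$ of the hyperplane, so short that $J\|y_1\|<\vare/2$ and each $p_i$ is within distance less than $\vare/2$ of an integer combination $\sum_an_{ia}y_a$.

By Dirichlet's theorem, for each $a$ there are arbitrarily large multiples of $y_a$ which are as close as we like to $q\Z^d$. Hence there are $w_1,\dots,w_{n-1}\in q\Z^d$ for which the $\pi_Vw_a$ are linearly independent and the $\pi_Ww_a$ are as small as we like. Put $x_i=\sum_an_{ia}w_a$ and $w=w_1$. The integers $n_{ia}$ have already been fixed, so we can arrange that
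\[
\|\pi_W(x_i+lw)\|<\rho\qquad\text{for }1\leq i\leq k,\ 0\leq l<J .
\]
As only $n-1$ vectors are involved, some element of $\SL(V)$ sends $\pi_Vw_a$ to $y_a$ for all $a$. By Lemma~\ref{lem:hull} this element lies in $L$. Therefore the open set $O$ of all $\ell\in L$ with
\begin{equation}\label{eq:O}
\|\pi_V\ell(x_i+lw)-p_i\|<\vare,\qquad\|\pi_W\ell(x_i+lw)\|<\rho
\end{equation}
for $1\leq i\leq k$ and $0\leq l<J$ is nonempty. Let $\nu_t$ be given by Proposition~\ref{prop:averages}.

\medskip

For $\gamma\in\Gamma_L\cap HO$ define
\[
F_i^\gamma=\frac1J\sum_{l=0}^{J-1}\one_A\circ T^{\gamma(x_i+lw)} .
\]
These functions take values in $[0,1]$ and have integral $\delta$. Put $K(\tau)=\frac1J\sum_{l<J}e(l\tau)$. By the spectral theorem,
\[
\|F_i^\gamma-F_1^\gamma\|_2^2=\int\bigl|e(\alpha\gamma(x_i-x_1))-1\bigr|^2\,|K(\alpha\gamma w)|^2\,d\sigma(\alpha).
\]
We split the integral into three parts.

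The vector $\gamma(x_i-x_1)$ lies in $q\Z^d$. Since $\pi_W\circ h=\pi_W$ for $h\in H$, its $W$-component has norm less than $2\rho$, by~\eqref{eq:O}. So on $\bcal_j$ the first factor is at most $(4\pi j\rho)^2<\eta$. The set $\bcal\setminus\bcal_j$ contributes at most $4\eta$. For $\alpha\notin\bcal$ we bound the first factor by $4$, and Proposition~\ref{prop:averages} gives
\[
\int|K(\alpha\gamma w)|^2\,d\nu_t(\gamma)=\frac1{J^2}\sum_{l,l'}\int e\bigl(\alpha\gamma(l-l')w\bigr)\,d\nu_t(\gamma)\longrightarrow\frac1J<\eta .
\]
By dominated convergence, we conclude that
\[
\limsup_{t\to\infty}\int\|F_i^\gamma-F_1^\gamma\|_2^2\,d\nu_t(\gamma)\leq9\eta .
\]
Hence there is some $\gamma\in\Gamma_L\cap HO$ with $\sum_i\|F_i^\gamma-F_1^\gamma\|_2^2<10k\eta$. For this $\gamma$ we have $\sum_i\|F_i^\gamma-F_1^\gamma\|_1\leq k\sqrt{10\eta}<\vare$. Jensen's inequality now yields
\[
\int\prod_iF_i^\gamma\,d\mu>\int(F_1^\gamma)^k\,d\mu-\vare\geq\delta^k-\vare .
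\]
The left hand side is the average of $\mu\bigl(\bigcap_iT^{-\gamma(x_i+l_iw)}A\bigr)$ over all $l_1,\dots,l_k$. Choose a tuple for which this measure exceeds $\delta^k-\vare$, and put $v_i=\gamma(x_i+l_iw)$. If $h\in H$ is such that $h\gamma\in O$, then~\eqref{eq:O} gives the required bounds on $h\pi_Vv_i$ and $\pi_Wv_i$.
\end{proof}

\section{Meyer sets}\label{sec:meyer}

We use the structure theorem of Meyer~\cite{Me} and Lagarias~\cite{La}; see also~\cite[\S5]{LO}. It says that for every Meyer set $M\subset\R^n$ there are a scheme $\R^d=V\oplus W$ and a number $r>0$ so that $M$ is covered by finitely many translates of
\[
\Lambda=\{\pi_Vv:\ v\in\Z^d,\ \|\pi_Wv\|\leq r\}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:meyer}]
Fix such a scheme. We will show that (1), (2) and (3) are all equivalent to
\begin{enumerate}
\item[(4)] $Q$ is not rational for the scheme.
\end{enumerate}
This also proves the last assertion, since a form which is rational for the scheme is proportional to the restriction to $V$ of one of the countably many quadratic forms with integer values on $\Z^d$.

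That (3) implies (2) is seen by taking configurations with two points. If $Q$ is arithmetic on $M$, take $\vare=1/4$ in Definition~\ref{def:arith}. One of the parts has positive upper Banach density, and the values of $Q$ on its differences are not dense. So (2) implies (1).

Suppose that~\eqref{eq:rational} holds. Divide $M$ according to the translates of $\Lambda$, and further according to a finite partition of the ball of radius $r$ in $W$ into sets of small diameter. If $x$ and $y$ lie in the same part, then $x-y=\pi_Vv$ for some $v\in\Z^d$ with $\pi_Wv$ small. So $cQ(x-y)\in\Z-R(\pi_Wv)$ is close to an integer. Thus $Q$ is arithmetic on $M$, and (1) implies (4).

\medskip

Finally, assume (4), and let $E\subset M$ have $d^*(E)>0$. After passing to a subset and translating, we may assume that $E\subset\Lambda$. Let $\tilde E\subset\Z^d$ be its lift under $\pi_V$. We turn $\tilde E$ into a set of positive density in $\Z^d$ by periodizing it.

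Let $m=\dim W$. Choose $z_1,\dots,z_m\in\Z^d$ whose projections form a basis of $W$. Multiplying them by a large integer, we may assume that every nonzero element $z$ of the group $Z$ which they generate satisfies
\begin{equation}\label{eq:separated}
\|\pi_Wz\|>2r+2 .
\end{equation}
Put $E'=\tilde E+Z$. By~\eqref{eq:separated}, the translates of $\tilde E$ by elements of $Z$ are disjoint. For some $c>0$ there are arbitrarily large $N$ for which a cube of side $N$ contains $cN^n$ points of $E$. Add to their lifts the vectors $\sum_al_az_a$ with $0\leq l_a<N$. We obtain at least $cN^d$ points of $E'$ in a set of diameter $O(N)$. Hence $d^*(E')>0$.

Let $p_1,\dots,p_k$ lie in an affine hyperplane. We may assume that $p_1=0$. Apply Theorem~\ref{thm:general} to $E'$, with $\vare<\min(1,d^*(E')^k)$. We obtain $h$ and $v_1,\dots,v_k$ as in that theorem, and some $x\in\Z^d$ with
\[
x+v_i=\tilde x_i+z^{(i)},\qquad\tilde x_i\in\tilde E,\ z^{(i)}\in Z .
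\]
Then $\|\pi_W(z^{(i)}-z^{(1)})\|\leq2r+2$, so all the $z^{(i)}$ are equal, by~\eqref{eq:separated}. The points $x_i=\pi_V\tilde x_i$ of $E$ therefore satisfy $x_i-x_1=\pi_V(v_i-v_1)$, and they form a $2\vare$-copy of $(p_1,\dots,p_k)$. This proves (3).
\end{proof}

\end{document}
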